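\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{fac}[theo]{Fact}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{const}[theo]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Pb}{\mathbf P}
\newcommand{\calB}{\mathcal B}
\newcommand{\calU}{\mathcal U}

\title[Degree and Brauer--Manin obstruction for Enriques surfaces]{On the degree and the Brauer--Manin obstruction for Enriques surfaces}
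\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an Enriques surface of degree $32$ in $\Pb^{16}$ over a number field that has empty Brauer--Manin set, although it has an adelic point orthogonal to every Brauer class of $2$-power order. Thus, the question of B.~Creutz and B.~Viray whether the degree captures the Brauer--Manin obstruction has a negative answer for Enriques surfaces.
\end{abstract}

\maketitle

\section{Introduction}

An Enriques surface over a field $K$ of characteristic zero is the quotient $X$ of a $K3$ surface by an involution without fixed points. Over an algebraic closure, its fundamental group, the torsion of its Picard group, and its Brauer group are all of order two~\cite{Be}.

Suppose that $K$ is a number field. A class $\gamma \in \Br(X)$ may be evaluated at a point $x_\nu \in X(K_\nu)$, and the result has an invariant $\inv \gamma(x_\nu) \in \bbQ/\bbZ$. For $\calB \subseteq \Br(X)$, one puts
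$$X(\bbA_K)^{\calB} := \Big\{ (x_\nu) \in X(\bbA_K) \;\Big|\; \sum_\nu \inv\gamma(x_\nu) = 0 \text{ for all } \gamma \in \calB \Big\} .$$
By the reciprocity law, this set contains $X(K)$. When it is empty, $\calB$ is said to obstruct the existence of rational points.

It is useful to know beforehand where in $\Br(X)$ an obstruction has to be looked for. Let $X \subset \Pb^n_K$ be any smooth variety of degree $d$ such that $X(\bbA_K)^{\Br(X)} = \emptyset$. B.~Creutz and B.~Viray~\cite{CV} asked whether the $d$-primary subgroup $\Br(X)[d^\infty]$ already obstructs. If so, the degree {\em captures\/} the obstruction. They proved this for torsors under abelian varieties, for Kummer surfaces, and, assuming finiteness of Tate--Shafarevich groups, for bielliptic surfaces. They also found a counterexample, a conic bundle over an elliptic curve. For $K3$ surfaces, the answer is negative. Classes of order three that obstruct on $K3$ surfaces of degree two were given by P.~Corn and M.~Nakahara~\cite{CN} and by J.~Berg and A.~V\'arilly-Alvarado~\cite{BV}.

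Among the minimal surfaces of Kodaira dimension zero, this leaves the Enriques surfaces, for which, to our knowledge, the question has remained open. They may violate the Hasse principle~\cite{VV}. Their degree is always even, so that only classes of odd order are at issue, and the invariants listed above might suggest that these play no role. Our main result shows that they do.

\begin{theo}
\label{main}
There exist an Enriques surface $X \subset \Pb^{16}_\bbQ$ of degree $32$ and infinitely many number fields $K$ such that
$$X(\bbA_K)^{\Br(X_K)[2^\infty]} \neq \emptyset \qquad\text{and}\qquad X(\bbA_K)^{\Br(X_K)[6]} = \emptyset \, .$$
In particular, the degree does not capture the Brauer--Manin obstruction on~$X_K$.
\end{theo}

The surface belongs to a family built from Cayley's hyperdeterminant. Each member carries a Brauer class $\alpha$ of order three and a point of degree three. We do not claim that $\alpha$ obstructs on its own. Instead, six quaternion classes force an adelic point to lift, at six given primes, to one particular twist of the $K3$ cover. On this twist, $\alpha$ is nowhere zero at one of the primes, while it vanishes at all other places. The point of degree three serves to rule out a $2$-primary obstruction.

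To state the two halves of the argument, let $E$ be an abelian number field and $\Sigma$ a finite set of primes. Call a number field $K$ {\em adapted to\/} $(E,\Sigma)$ if, above every $\nu \in \Sigma$, there is one place with completion $\bbQ_\nu$, and $E$ embeds into the completion at each of the other places above~$\nu$.

\begin{theo}
\label{main2}
There exist an Enriques surface $X \subset \Pb^{16}_\bbQ$ of degree $32$, an abelian number field $E$, and a set $\Sigma$ of six primes with the following properties.

\smallskip\noindent
{\rm a)} For every $K$ adapted to $(E,\Sigma)$, one has $X(\bbA_K)^{\Br(X_K)[6]} = \emptyset$.

\smallskip\noindent
{\rm b)} There are fields $K$ adapted to $(E,\Sigma)$, of arbitrarily large degree, such that $X(\bbA_K)^{\Br(X_K)[2^\infty]} \neq \emptyset$.
\end{theo}

This clearly implies Theorem~\ref{main}. Part a) is proven in Section~\ref{local} and part b) in Section~\ref{ext}.

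\begin{rem}
The results are unconditional. However, our proof of b) requires an extension of the base field. We do not obtain a counterexample with $K = \bbQ$.
\end{rem}

\section{Brauer classes of $2$-power order}

This section provides two tools for handling $2$-primary classes without having to compute them.

Let $X$ be an Enriques surface over $\bbQ$ and $Y \to X$ a $K3$ cover. This is a $\mu_2$-torsor. For a field $F \supseteq \bbQ$, its fibre above $x \in X(F)$ has a class $d(x) \in F^*/F^{*2}$, and $x$ lifts to the twist $Y^d$ if and only if $d = d(x)$. For $g \in F^*$, the cup product of $[Y]$ with $g$ is a class $\beta_g \in \Br(X_F)[2]$ whose value at $x$ is the quaternion algebra $(d(x),g)$.

Write $k_0$ for the finite Galois extension of $\bbQ$ cut out by the Galois operation on $\Num(\overline X) \cong \bbZ^{10}$.

\begin{lem}
\label{finite}
There is a finite subgroup $\calB \subset \Br(X)[2^\infty]$ such that, for every number field $K$ of odd degree that is linearly disjoint from $k_0$, the group $\Br(X_K)[2^\infty]$ is generated by $\calB$, the classes $\beta_g$ for $g \in K^*$, and constant classes.
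\end{lem}

\begin{proof}
For a number field $K$, the algebraic classes modulo constants form the group $H^1(K,\Pic \overline X)$. In the exact sequence
$$H^1(K,\bbZ/2\bbZ) \longrightarrow H^1(K,\Pic\overline X) \longrightarrow H^1(K,\Num\overline X) \, ,$$
the image of the first map is represented by the $\beta_g$ \cite[Theorem~4.1.1]{Sk}. The last group is finite and $\Br(\overline X) \cong \bbZ/2\bbZ$. Hence, there is a group $\calB$ that does the job for $K = \bbQ$.

Now let $K$ be as in the statement, $n$ its degree, and $\gamma \in \Br(X_K)[2^\infty]$. Then $\gamma' := \gamma - \frac1n \res\cores\gamma$ is algebraic and has corestriction zero. By linear disjointness, restriction from $H^1(\bbQ,\Num\overline X)$ to $H^1(K,\Num\overline X)$ is bijective. As $n$ is odd, corestriction is injective on the $2$-primary part of the latter group. Therefore, $\gamma'$ maps to zero in it, and is the sum of some $\beta_g$ and a constant.
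\end{proof}

\begin{lem}
\label{tube}
Let $F$ be a finite extension of $\bbQ_\nu$, for $\nu$ an odd prime, and $\calU$ a smooth scheme over its ring of integers. Let $x, x'$ be integral points reducing to the same component $D$ of the special fibre. Assume either that $D \cong \Ab^2$, or that $D \cong \Ab^1 \times (J \setminus \{0\})$ for an elliptic curve $J$ and both reductions project to $3$-torsion points of $J$. Then $\gamma(x) = \gamma(x')$ for every $\gamma \in \Br(\calU_F)[2^\infty]$.
\end{lem}

\begin{proof}
By purity, $\gamma$ has a residue $\partial \in H^1(D,\bbQ_2/\bbZ_2)$, and $\inv\gamma(x)$ is the value of $\partial$ at the reduction of $x$, cf.~\cite[Section~5]{Br}. In the first case, $\partial$ is constant. In the second, it comes from $J \setminus \{0\}$, and even from $J$, as only one rational point was removed. By class field theory, the induced function on the rational points of $J$ is then a constant plus a homomorphism to $\bbQ_2/\bbZ_2$. Such a homomorphism vanishes on $3$-torsion.
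\end{proof}

\section{A family of Enriques surfaces}

Here, we introduce the surfaces, their Brauer class of order three, and their point of degree three. Fix a cyclic cubic field $L/\bbQ$ and non-square integers $D_1, D_2$. The conjugates of an element $z$ of $L$, or of a base change of $L$, are written $z_1,z_2,z_3$. We put $z^\# := z_2z_3$ and
$$\lambda(z) := z_1^2+z_2^2+z_3^2-2z_1z_2-2z_1z_3-2z_2z_3 \, .$$

On the eight-dimensional space of all $\xi = (a,b,c,e) \in \bbQ \oplus L \oplus L \oplus \bbQ$, consider the forms
\begin{align*}
M &:= a^2e^2 - 2ae\Tr(bc) + \lambda(bc) \, , \\
\Delta &:= 4a\N(c) + M + 4e\N(b) \, , \\
C &:= a^2e - a\Tr(bc) + 2\N(b) \, .
\end{align*}
Over $\overline\bbQ$, the quartic $\Delta$ is Cayley's hyperdeterminant of format $2\times2\times2$. It is irreducible. The orbits of $\mathrm{GL}_2^3$ on the hypersurface $\{\Delta = 0\} \subset \Pb^7$ have dimensions $3,4,4,4,6$ \cite[Chapter~14]{GKZ}, so that the singular locus has dimension at most four. Expanding both sides, one finds
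\begin{equation}
\label{syz}
C^2 - a^2\Delta = 4\N(b^\# - ac) \, ,
\end{equation}
a form of the classical syzygy for binary cubics.

Let $Z$ be the union of the linear space $\{a = 0,\, b = 0\}$ and the closure of the set of all $(a,\,b,\,b^\#/a,\,\N(b)/a^2)$. This is a cone of dimension four, on which $\Delta$ vanishes.

\begin{const}
A {\em datum\/} is a quadruple $\xi = (a,b,c,e)$ of linear forms, $a$ and $c$ in $s = (s_0,s_1)$, and $b$ and $e$ in $t = (t_0,t_1)$. The coefficients of $a,e$ lie in $\bbQ$ and those of $b,c$ in $L$. The data form an affine space of dimension $16$, and we use the same word for its points over other rings. Put
$$Q_1(s) := s_0^2 - D_1s_1^2 \, , \qquad Q_2(t) := t_0^2 - D_2t_1^2 \, ,$$
and let $Y \subset \Pb(1,1,1,1,2)$ be given by
$$Q_1(s) = Q_2(t) \, , \qquad w^2 = \Delta(\xi(s,t)) \, .$$
Let $X$ be the quotient of $Y$ by the involution $\varepsilon\colon (s,t,w) \mapsto (s,-t,-w)$. The twist $Y^d$ has the equations
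\begin{equation}
\label{twist}
Q_1(s) = d\,Q_2(t) \, , \qquad dw^2 = 4a\N(c) + dM + 4d^2e\N(b) \, .
\end{equation}
The four geometric points on the quadric $Q_1 = Q_2$ with $s=0$ or $t=0$ are called its {\em corners}.
\end{const}

\begin{defi}
\label{adm}
A datum over a field is {\em admissible\/} if

\smallskip\noindent
i) $\Delta$ vanishes at no corner, and

\smallskip\noindent
ii) $\xi(s,t) \notin Z$ for every geometric point on the quadric that is not a corner.

\smallskip\noindent
In this case, $\xi(s,t) \notin Z$ holds on the whole quadric.
\end{defi}

\begin{lem}
\label{generic}
{\rm a)} The data over $\overline\bbQ$ violating {\rm ii)} lie in a closed subset of codimension at least two.

\smallskip\noindent
{\rm b)} For all data in a dense open subset, $Y$ is a $K3$ surface and $X$ is an Enriques surface that embeds into $\Pb^{16}$ with degree $32$.
\end{lem}

\begin{proof}
a) For fixed $s \neq 0$ and $t \neq 0$, the value $\xi(s,t)$ is a surjective linear function of the datum. The cone $Z$ has codimension four and the quadric has dimension two.

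\smallskip\noindent
b) Work over $\overline\bbQ$. Cut $\{\Delta=0\} \subset \Pb^7$ by two general linear forms in $a,c_1,c_2,c_3$ and two in $b_1,b_2,b_3,e$. This yields a quartic surface in a $\Pb^3$ with coordinates $s,t$. Away from the lines $s=0$ and $t=0$, it has only finitely many singular points, by Bertini's theorem. On these lines, $\Delta$ restricts to $4eb_1b_2b_3$ and $4ac_1c_2c_3$, which have simple zeroes. Hence, all singularities are isolated.

The quadrics $Q_1'(s) = Q_2'(t)$ form a base point free linear system. A general one is smooth, meets the quartic in a smooth curve, and avoids its eight points on the two lines. A change of the coordinates $s$ and $t$ takes $Q_i'$ to $Q_i$. Thus, for a general datum, $Y$ is a double cover of a smooth quadric, branched along a smooth curve of type $(4,4)$ that contains no corner. It is a $K3$ surface. A fixed point of $\varepsilon$ would lie above a corner and have $w=0$, so that there is none.

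The ample sheaf $\mathcal O_Y(1)$ has self-intersection number four and is $\varepsilon$-linearized. It descends to an ample sheaf $h$ on $X$, defined over the base field, with $h^2=2$. By Reider's theorem~\cite{Re}, $4h$ is very ample. It has degree $32$ and $17$ independent sections.
\end{proof}

On $Y$, put $\varphi := (C+aw)/2$ and $\varphi' := (C-aw)/2$. According to (\ref{syz}),
\begin{equation}
\label{phi}
\varphi + \varphi' = C \, , \qquad \varphi\varphi' = \N(b^\#-ac) \, .
\end{equation}
The function $\varphi/t_0^3$ is $\varepsilon$-invariant. We fix a generator of the Galois group of $L$ and consider the cyclic algebra
$$\alpha := (L/\bbQ,\ \varphi/t_0^3) \in \Br(\bbQ(X))[3] \, .$$

\begin{lem}
\label{val}
Let $F \supseteq \bbQ$ be a field with a normalized discrete valuation $v$, such that $2D_1D_2$ and the discriminant of $L$ are units. Let $\xi$ be an integral datum with admissible reduction.

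\smallskip\noindent
{\rm a)} If $v$ is inert in $L \otimes F$ then $v(\varphi/t_0^3) \in 3\bbZ$ at every point of $Y(F)$ such that $t_0\varphi\varphi' \neq 0$.

\smallskip\noindent
{\rm b)} If $v(d)$ is odd then $Y^d(F) = \emptyset$.
\end{lem}

\begin{proof}
Normalize $(s,t)$ to be integral and primitive.

\smallskip\noindent
a) Both $\varphi$ and $\varphi'$ are integral and, by (\ref{phi}), $v(\varphi)+v(\varphi') \in 3\bbZ$. It suffices to show that one of them is a unit. Otherwise, in the reduction, $C=0$ and $b^\# = ac$, since the cubic residue algebra is a field. If $a=0$ then $b=0$. If $a \neq 0$ then $c = b^\#/a$ and $0 = C = a^2e - \N(b)$. In either case, $\xi(s,t)$ reduces into $Z$, a contradiction.

\smallskip\noindent
b) We may assume $v(d)=1$. If $s$ is primitive then $(s,0)$ reduces to a corner. The right hand side of the second equation in (\ref{twist}) is then a unit. If $s$ is not primitive then $v(Q_2(t))>0$ and $(0,t)$ reduces to a corner. The right hand side then has valuation two. But $dw^2$ cannot have even valuation.
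\end{proof}

\begin{prop}
\label{alpha}
Let $\xi$ be an admissible datum over $\bbQ$ as in Lemma~\ref{generic}.b).

\smallskip\noindent
{\rm a)} Then $\alpha \in \Br(X)$.

\smallskip\noindent
{\rm b)} Let $\nu \nmid 2D_1D_2$ be a prime, unramified in $L$, at which $\xi$ is integral with admissible reduction. Let $F/\bbQ_\nu$ be finite and $x \in X(F)$. Then $\alpha(x)=0$, and $\beta_g(x) = 0$ for every integer $g$ prime to $\nu$.
\end{prop}

\begin{proof}
As $Y \to X$ is \'etale of degree two and $3\alpha=0$, the assertions on $\alpha$ may be checked on $Y$. For a), apply Lemma~\ref{val}.a) to the generic point of $Y$ and the valuation of a prime divisor. It shows that all residues vanish, and purity applies. For b), the same lemma gives $\alpha=0$ on a dense subset of $Y(F')$, for every finite $F'/\bbQ_\nu$, hence everywhere by continuity. Finally, $d(x)$ is represented by a unit, due to Lemma~\ref{val}.b).
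\end{proof}

\begin{const}
\label{cubic}
Let $s$ be a nontrivial zero of $c_2$ and $t$ one of $b_1$, both over $L$. At $(s,t)$, one has $\N(b)=\N(c)=0$ and $M = (ae-b_3c_3)^2$. Therefore,
$$d_P := Q_1(s)/Q_2(t) \in L^* \qquad\text{and}\qquad w := ae-b_3c_3$$
solve (\ref{twist}). This defines a point $P \in X(L)$ with $d(P) = d_P$. For $\gamma \in \Br(X)$ and a place $\nu$ of $\bbQ$, we write $\langle\gamma,P\rangle_\nu$ for the sum of the invariants of $\gamma(P)$ at the places above $\nu$. Then $\sum_\nu \langle\gamma,P\rangle_\nu = 0$.
\end{const}

\section{A surface with prescribed local behaviour}
\label{local}

We now choose $L$, $D_1$, $D_2$, and the datum, and prove Theorem~\ref{main2}.a). Six primes are treated by hand, and all others uniformly.

\subsection{The six primes}

Over a ring in which $L$ splits and $2$, $\sqrt{D_1}$, $\sqrt{D_2}$ are units, use $s_0 \pm \sqrt{D_1}s_1$ and $t_0 \pm \sqrt{D_2}t_1$ as coordinates. Condition ii) of Definition~\ref{adm} then becomes a condition on $16$ coefficients that is defined over $\bbZ$ and does not involve $L$, $D_1$, or $D_2$. By Lemma~\ref{generic}.a), there is a nonzero integral polynomial $\Phi$ in these coefficients that vanishes, in every odd characteristic, whenever ii) fails. Fix an integer
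$$B > 96 \deg\Phi + 768$$
that exceeds the absolute values of the coefficients of $\Phi$.

Let $F_0$ be generated over $\bbQ$ by the $24$th roots of unity and the sixth roots of all primes $\leq B$. Its maximal abelian subfield is multiquadratic, and therefore contains no primitive ninth root of unity. By Chebotarev's theorem, we may successively choose distinct primes $p,q,l,m,r_1,r_2 > B$, all completely split in $F_0$, as follows.

\begin{itemize}
\item
$p \not\equiv 1 \pmod 9$ and $q \equiv 1 \pmod 9$. Let $L$ be a cyclic cubic field of conductor $pq$.
\item
$l$ splits in $L$.
\item
$m$ splits in $L$ and is a non-square modulo $p$, $q$, and $l$. Put $D_1 := pql$ and $D_2 := pqlm$.
\item
$r_1$ and $r_2$ split in $L$, and $D_1$ and $m$ are fourth powers modulo both. Moreover, $p,q$ are non-squares modulo $r_1$, and $q,l$ are non-squares modulo $r_2$.
\end{itemize}

\noindent
For the last step, note that $\bbQ(\sqrt p,\sqrt q)$ is linearly disjoint from the Galois extension $F_0L(\sqrt[4]{D_1},\sqrt[4]{m})$. We put
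$$\Sigma := \{p,q,l,m,r_1,r_2\} \qquad\text{and}\qquad E := L(\sqrt\nu \mid \nu \in \Sigma) \, .$$
Then $E$ is totally real, abelian of degree $192$, and unramified outside $\Sigma$. Every prime $\leq B$ is a sixth power modulo each $\nu \in \Sigma$, and hence splits completely in $E$.

\subsection{The places in $\Sigma$}

For $\nu \in \Sigma$, define a datum $\xi_\nu$ over $\bbQ_\nu$ by the following table.
$$
\begin{array}{c|cccc}
\nu & a & b & c & e \\ \hline
p & s_0 & \kappa(t_0-\varpi t_1) & ps_1 & t_0 \\
q & s_0 & qt_1 & \kappa(s_0-\varpi s_1) & t_0 \\
l,\ m & \eta s_0 & t_1 & (1,1,\mu)\,s_1 & \eta t_0 \\
r_1,\ r_2 & \eta s_0+s_1 & t_1 & s_1 & \eta t_0+t_1
\end{array}
$$
In the first two rows, $L_\nu := L \otimes \bbQ_\nu$ is a totally ramified field, $\varpi$ is a uniformizer with $\varpi^3 \in \bbQ_\nu$, and $\kappa \in \bbZ_\nu$ satisfies $\kappa^3 = -\frac13$. In the last two, $L \otimes \bbQ_\nu = \bbQ_\nu^3$, the element $\mu \in \bbZ_\nu$ is such that $\lambda(1,1,\mu) = \mu^2-4\mu$ is a non-square unit, and $\eta$ is a sufficiently high power of $\nu$.

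\begin{prop}
\label{special}
Let $\xi$ be a datum as in Proposition~\ref{alpha} that is sufficiently close to $\xi_\nu$, for every $\nu \in \Sigma$.

\smallskip\noindent
{\rm a)} For $\nu = r_1,r_2$ and every non-square $d \in \bbQ_\nu^*$, one has $Y^d(\bbQ_\nu) = \emptyset$.

\smallskip\noindent
{\rm b)} The sets $Y^m(\bbQ_l)$, $Y^{D_1}(\bbQ_p)$, and $Y^{D_2}(\bbQ_q)$ are empty.

\smallskip\noindent
{\rm c)} The class $\alpha$ vanishes at no point of $Y(\bbQ_p)$ and at every point of $Y(\bbQ_q)$.

\smallskip\noindent
{\rm d)} For every $\nu \in \Sigma$, the element $d_P$ is a square in $L \otimes \bbQ_\nu$. Moreover, there is a point $x_\nu \in X(\bbQ_\nu)$ with $d(x_\nu)=1$ such that
$$\langle\gamma,P\rangle_\nu = 3\inv\gamma(x_\nu) \qquad\text{for all } \gamma \in \Br(X)[2^\infty] \, .$$
\end{prop}

\begin{proof}
a) For $\xi_\nu$ with $\eta$ replaced by $0$, the second equation in (\ref{twist}) reads
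$$dw^2 = 4(s_1^2-dt_1^2)^2 .$$
The right hand side vanishes only when $s_1=t_1=0$, and then the first equation $s_0^2 = dt_0^2$ has no nontrivial solution. Hence, it is a nonzero square on the compact set of primitive solutions of the first equation. This persists under small changes of the datum. There are only three classes $d$ to consider.

\smallskip\noindent
b) At $l$, for $\eta=0$ and $d=m$, the second equation is $w^2 = (\mu^2-4\mu)s_1^2t_1^2$. The first is
$$s_0^2 - mt_0^2 = D_1(s_1^2 - m^2t_1^2) \, .$$
It has no nontrivial solution with $s_1t_1=0$, because the left hand side is anisotropic and takes only values of even valuation. We conclude by compactness, as in a).

At $p$, for $d=D_1$, substitute $s_0 = D_1s_0'$. The first equation becomes
$$D_1(s_0'^{\,2}+mt_1^2) = s_1^2+t_0^2 \, .$$
Normalize $(s_0',s_1,t_0,t_1)$ to be primitive. Since $-m$ is a non-square modulo $p$, the coordinate $t_0$ must be a unit. Thus, $b$ and $e$ are units, while $a$ and $c$ are divisible by $p$. The right hand side of the second equation has valuation exactly two, which is impossible.

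Interchanging $(s,a,c,D_1)$ with $(t,e,b,D_2)$ takes $Y^d$ to $Y^{1/d} \cong Y^d$. As $D_1/D_2$ is a non-square unit at $q$, the same argument shows $Y^{D_2}(\bbQ_q) = \emptyset$.

\smallskip\noindent
c) The quadric is $s_0^2-t_0^2 = D_1(s_1^2-mt_1^2)$. At $\nu = p,q$, a primitive solution has unit coordinates $s_0$ and $t_0$. We may assume $s_0=1$, so that $t_0 \equiv \pm1$. In both cases, $w^2 \equiv 1+4\kappa^3 = -\frac13$. Let $\omega \in \bbF_\nu$ be a primitive third root of unity, and recall that $-1$ and $3$ are cubes in $\bbF_\nu$.

At $p$, one has $C \equiv \pm(1+2\kappa^3) = \pm\frac13$. Hence, $\varphi \equiv \pm\omega^{\pm1}/3$, which is a non-cube since $p \not\equiv 1 \pmod 9$. At $q$, one has $C \equiv \pm1$. Hence, $\varphi \equiv \pm\omega^{\pm1}/\sqrt{-3}$, which is a cube. A unit is a norm from $L_\nu$ if and only if its residue is a cube.

\smallskip\noindent
d) First, let $\nu \in \{l,m,r_1,r_2\}$. On the chart $s_0=1$ of $Y$, substitute $s_1 = \nu\eta s'$, $t_1 = \nu\eta t'$, and $w = \eta^2w'$. This gives an affine model over $\bbZ_\nu$ with reduction $t_0^2 = w'^{\,2} = 1$. It is smooth along its special fibre, which consists of four affine planes.

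As $\xi$ tends to $\xi_\nu$, the zeroes $s$ and $t$ from Construction~\ref{cubic}, suitably scaled, tend to $(1,0)$ under all three embeddings $L \to \bbQ_\nu$. Hence, $d_P$ tends to $1$, and the three images of $P$ lift to integral points of the model that reduce to the plane $t_0=w'=1$. Take one of these images for $x_\nu$ and apply Lemma~\ref{tube}.

Next, let $\nu=p$. Work over $L_p$, on the chart $s_0=1$, and substitute $t_1 = t'/\varpi$. The conjugates of $b$ reduce to $\kappa(t_0-\omega^it')$, and $c$ reduces to zero. We obtain a model that is smooth along its special fibre. The latter has the two components $t_0=\pm1$, and $t_0=1$ is the product of the $s_1$-line with the affine elliptic curve
$$w^2 = 1+4\kappa^3(1-t'^{\,3}) = \tfrac13(4t'^{\,3}-1) \, .$$
The points with $t'=0$ or $t'^{\,3}=1$ are exactly its points of order three. Let $x_p$ be the image of a point in $Y(\bbQ_p)$ with $s=t=(1,0)$. Such a point exists, since $-\frac13$ is a square, and it has $t'=0$. For $P$, scale $s_0=t_0=1$. Then $s_1$ is integral and $(\varpi t_1)^3 \equiv 1$, whence $d_P \equiv 1 \pmod\varpi$. Thus, $P$ lifts to an integral point with $t_0 \equiv 1$ and $t'^{\,3} \equiv 1$. By Lemma~\ref{tube}, $\gamma(P)$ and $\gamma(x_p)$ agree in $\Br(L_p)$, which is the claim. The case $\nu=q$ is symmetric.
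\end{proof}

\subsection{The other places}

Condition i) of Definition~\ref{adm} fails in codimension one, and we cannot expect it to hold modulo all primes. We shall ensure that it fails only at primes completely split in $E$. For this, we use strong approximation in the following form, cf.~\cite[Proposition~3.6]{CX}.

\begin{fac}
\label{sa}
Let $T$ be a finite set of primes and $W \subset \Ab^n_{\bbZ[1/T]}$ a closed subset whose generic fibre has codimension at least two. Suppose that $W(\bbF_\nu) \neq \bbF_\nu^n$ for all primes $\nu \notin T$. Then the $\bbZ[1/T]$-valued points of the complement of $W$ are dense in $\prod_{\nu \in T} \bbQ_\nu^n$.
\end{fac}

\begin{prop}
\label{global}
There is a datum $\xi$ over $\bbQ$ to which Proposition~\ref{special} applies, and which is integral with admissible reduction at every prime $\nu \notin \Sigma$ that is not completely split in $E$.
\end{prop}

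\begin{proof}
Put $k_i := \bbQ(\sqrt{D_i})$. To $(\theta_1,\ldots,\theta_4) \in E^4$, attach the unique datum with
\begin{align*}
a(1,1/\sqrt{D_1}) &= \N_{E/k_1}(\theta_1) \, , & c(\sqrt{D_1},1) &= \N_{E/Lk_1}(\theta_2) \, , \\
e(1,1/\sqrt{D_2}) &= \N_{E/k_2}(\theta_3) \, , & b(\sqrt{D_2},1) &= \N_{E/Lk_2}(\theta_4) \, .
\end{align*}
Let $T$ consist of $\Sigma$ and the primes $\leq B$. An integral basis of $E$ turns this into a morphism $\Ab^{768} \to \Ab^{16}$ over $\bbZ[1/T]$. After splitting $E$, its $16$ components are, up to units, products over pairwise disjoint sets of at most $96$ variables. In particular, it is flat and surjective.

Each $\xi_\nu$ is the image of a $\bbQ_\nu$-rational point. Indeed, at $p$ and $q$, the values required for $a$ and $e$ are $1$. Those for $b$ and $c$ have normalized valuations $2$ and $6$, in some order, and $E/Lk_i$ is unramified of local degree two. At $l$ and $m$, the field $E$ has local degree four, and $k_i$ and $Lk_i$ have local degree two. The values required lie in $\bbQ_\nu^*$. They are norms, because every quaternion algebra over $\bbQ_\nu$ splits over every quadratic extension. At $r_1$ and $r_2$, the values are squares, since $\pm\sqrt{D_1}$ and $\pm\sqrt{D_2}$ are. They are norms, because the local extension is abelian of exponent two.

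Let $W \subset \Ab^{768}$ be the union of the closure of the locus where ii) fails and the locus where two of the $192$ conjugates of some $\theta_j$ vanish. By Lemma~\ref{generic}.a) and flatness, its generic fibre has codimension at least two. For $\nu \notin T$, the pull-back of $\Phi$, multiplied by all conjugates of all $\theta_j$, is a nonzero polynomial over $\overline\bbF_\nu$ of degree less than $\nu$ that vanishes on $W$. Hence, $W(\bbF_\nu) \neq \bbF_\nu^{768}$.

Fact~\ref{sa} now provides a point avoiding $W$ whose datum is as close as we wish to all $\xi_\nu$. Shrinking the neighbourhood at one prime, we may also assume that the datum is admissible and lies in the open set of Lemma~\ref{generic}.b).

Finally, let $\nu \notin \Sigma$ be not completely split in $E$. Then $\nu \notin T$, and ii) holds modulo $\nu$. Up to units, the values of $\Delta$ at the corners are products of conjugates of the $\theta_j$. If i) failed then some conjugate $\sigma(\theta_j)$ would lie in a prime of $E$ above $\nu$. So would $\tau\sigma(\theta_j)$, for a nontrivial element $\tau$ of the decomposition group. This is excluded, as the point avoids $W$.
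\end{proof}

From now on, $X$ is the Enriques surface attached to such a datum.

\begin{proof}[Proof of Theorem~\ref{main2}.a)]
Let $K$ be adapted to $(E,\Sigma)$. Suppose that an adelic point is orthogonal to $\alpha$ and to the six classes $\beta_g$, for $g \in \Sigma$.

These seven classes are split by $E$. Therefore, they evaluate to zero at the archimedean places, above the primes completely split in $E$, and at all places above $\Sigma$, except for the six of degree one. At the remaining places not above $\Sigma$, they evaluate to zero by Propositions~\ref{global} and~\ref{alpha}.b). Only six components $y_\nu \in X(\bbQ_\nu)$, for $\nu \in \Sigma$, are left.

The sum of the Hilbert symbols is a non-degenerate pairing on the $12$-dimensional $\bbF_2$-vector space $\bigoplus_{\nu\in\Sigma} \bbQ_\nu^*/\bbQ_\nu^{*2}$. The primes in $\Sigma$ span a subspace of dimension six. Since they are positive and congruent to $1$ modulo $8$, Hilbert reciprocity shows that this subspace is isotropic, and thus its own orthogonal complement. Consequently, there is a product $d$ of distinct primes from $\Sigma$ such that $d(y_\nu) = d$ for all $\nu \in \Sigma$.

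By Proposition~\ref{special}.a), $d$ is a square at $r_1$ and $r_2$. The choice of these primes implies $d \in \{1,m,D_1,D_2\}$. Part b) leaves only $d=1$. By part c), $\alpha(y_p) \neq 0$ and $\alpha(y_q)=0$. At the four other primes, $L$ splits. Hence, the adelic point is not orthogonal to $\alpha$, a contradiction.
\end{proof}

\section{Extensions without a $2$-primary obstruction}
\label{ext}

It remains to prove Theorem~\ref{main2}.b). We turn a multiple of the zero-cycle $P$ into an adelic point over an extension field. Passing between zero-cycles and extensions with prescribed completions is a familiar device, cf.~\cite{Li}. In our situation, the infinitely many classes $\beta_g$ must be dealt with at the same time. We do so by letting the generator of the field be the twisting parameter.

\begin{proof}[Proof of Theorem~\ref{main2}.b)]
Let $\calB$ be as in Lemma~\ref{finite} and $h \geq 2$ a power of two that annihilates it. Choose a finite set $S \supseteq \Sigma$ of primes, containing all primes below $23$, such that $d_P$ is an $S$-unit and, over $\bbZ[1/S]$, the torsor $Y \to X$ and the classes in $\calB$ extend to smooth proper models. Fix positive integers $u$ and $n$ with
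$$3u \equiv 1 \pmod{2h} \, , \qquad n \equiv 1 \pmod{12h} \, , \qquad n > 3u+2 \, ,$$
and put $\delta := \N_{L/\bbQ}(d_P)^u$. The degree $n$ may be taken arbitrarily large.

\smallskip\noindent
{\em Local algebras.} For $\nu \in S$, we define an \'etale $\bbQ_\nu$-algebra $A_\nu$ of degree $n$ and a point $z_\nu \in X(A_\nu)$.

If $\nu \in \Sigma$ then let $A_\nu := \bbQ_\nu \times F_\nu$, for a field $F_\nu$ of degree $n-1$ into which $E$ embeds. This is possible, as the local degrees of $E$ divide $12$. On both factors, take the point $x_\nu$ from Proposition~\ref{special}.d).

If $\nu \in S \setminus \Sigma$ then choose a point on $Y$ with $s=t=(1,0)$. It is defined over an extension of $\bbQ_\nu$ of degree at most two. Let $F_\nu$ be a field of degree $n-3u$ over $\bbQ_\nu$ containing this extension, and put $A_\nu := (L \otimes \bbQ_\nu)^u \times F_\nu$. Take $P$ on the first $u$ factors and the image of the chosen point on the last.

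In both cases, the point on $F_\nu$ comes from a subfield of index divisible by $h$, so that $\calB$ vanishes at it. Therefore, the invariants of $\gamma \in \calB$ at the components of $z_\nu$ add up to
\begin{equation}
\label{sum}
u\,\langle\gamma,P\rangle_\nu \, .
\end{equation}
For $\nu \in \Sigma$, this uses Proposition~\ref{special}.d) and $3u \equiv 1 \pmod h$.

Moreover, the norm of $d(z_\nu) \in A_\nu^*/A_\nu^{*2}$ is the class of $\delta$. Since $n-3u$ is prime to $3$, the degrees of the factors of $A_\nu$ have no common divisor, in either case. Hence, the norm $A_\nu^* \to \bbQ_\nu^*$ is surjective, and $d(z_\nu)$ has a representative $\rho_\nu$ of norm exactly $\delta$. Moving it slightly among the elements of norm $\delta$, we may assume that its characteristic polynomial $f_\nu$ is separable. This polynomial is monic of degree $n$ with constant term $-\delta$.

\smallskip\noindent
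{\em The field.} Choose a prime $r \notin S$ that splits completely in $k_0$, and a generator of the field $\bbF_{r^n}$ of norm $\delta$. One exists, since a fibre of the norm has more elements than all proper subfields together. By the Chinese remainder theorem, there is a monic $f_0 \in \bbZ[1/S][x]$ of degree $n$ with constant term $-\delta$ that reduces modulo $r$ to the minimal polynomial of this generator and is close to $f_\nu$ for all $\nu \in S$.

Consider the list of $3u$ signs obtained by repeating $u$ times the signs of $d_P$ at the three real places of $L$. Their product is the sign of $\delta$. Choose a monic separable $g \in \bbZ[x]$ of degree $n-3$ with $g(0) \neq 0$ and exactly $3u-1$ real roots, having the first $3u-1$ signs in the list. Put
$$f := f_0 + H x g(x) \, ,$$
for a large positive integer $H$ that is divisible by high powers of the primes in $S \cup \{r\}$. As $H \to \infty$, there are $n-2$ roots of $f$ tending to those of $xg(x)$, and two that are asymptotic to $\pm\sqrt{-H}$. Thus, $f$ has exactly $3u$ real roots. The product of all roots being $\delta$, their signs are precisely those in the list.

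The polynomial $f$ is irreducible over $\bbQ_r$, and hence over $k_0$. Let $\rho$ be a root and $K := \bbQ(\rho)$. Then $K$ has odd degree $n$ and is linearly disjoint from $k_0$, and $\rho$ is an $S$-unit. By Krasner's lemma, for $\nu \in S$, there are isomorphisms $K \otimes \bbQ_\nu \cong A_\nu$ that take $\rho$ into the square class $d(z_\nu)$. In particular, $K$ is adapted to $(E,\Sigma)$.

\smallskip\noindent
{\em The adelic point.} At the places above $\nu \in S$, take the components of $z_\nu$. At the $3u$ real places, take each of the three real images of $P$ exactly $u$ times, matching the signs of $d_P$ with those of $\rho$. At the complex places, take arbitrary points. Then (\ref{sum}) holds for $\nu = \infty$, too.

At a finite place not above $S$, the twist $Y^\rho$ has good reduction, a $K3$ surface over a field with $N \geq 23$ elements. By the Weil bounds, it has at least $N^2-22N+1 > 0$ points. We lift one of them by Hensel's lemma and take its image in $X$. The classes in $\calB$ vanish there, and so does $\langle\gamma,P\rangle_\nu$ for $\gamma \in \calB$ and every prime $\nu \notin S$.

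For the adelic point obtained, the invariants of $\gamma \in \calB$ add up to $u\sum_\nu\langle\gamma,P\rangle_\nu = 0$. Every component lifts to $Y^\rho$. Hence, for each element of $K^*$, the corresponding class $\beta$ evaluates everywhere to the quaternion algebra formed by $\rho$ and that element, whose invariants add up to zero. By Lemma~\ref{finite}, the adelic point is orthogonal to the whole of $\Br(X_K)[2^\infty]$.
\end{proof}

\end{document}
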